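\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\lc}{\mathrm{lc}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cr}[Def]{Corollary}
\newtheorem{Lm}[Def]{Lemma}
\newtheorem{Rk}[Def]{Remark}
\newtheorem*{Th-intro}{Theorem}
\newtheorem*{Cr-intro}{Corollary}

\title{Norm varieties and hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every symbol in Milnor K-theory modulo $2$ has a quadric as a norm variety.
We show that for every odd prime $p$ and all sufficiently large $n$,
no hypersurface of degree $p$, however singular, is stably birational to a norm variety
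of the generic symbol of length $n$ modulo $p$ in characteristic $0$.

This follows from a bound on forms of degree $p$ all of whose zeros split the generic symbol:
such a form has $o(p^n)$ variables, and for $p=3$ the saving is exponential.
Thus the forms in more than $p^{n-1}$ variables that are needed in the classical approach
to Serre's question on the cohomological dimension of $C_i$ fields do not exist for large $n$.

We attach to such a form a subset of $\FF_p^n$ with one point for each variable,
and use Milnor operations and Hurwitz's theorem to show that this subset contains no affine subspace of dimension $4$.
\end{abstract}

\maketitle

Pfister forms express the vanishing of a symbol modulo $2$ by one quadratic equation.
Much of what is known about Galois cohomology at the prime $2$ depends on the fact
that this equation has very low degree and very many variables.

At an odd prime $p$ the story begins in the same way. For short symbols, equations of degree $p$
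are supplied by cyclic extensions, cyclic algebras and Albert algebras.
For longer symbols one uses the norm varieties of Rost, which are built from iterated symmetric powers.
They suffice for the Bloch--Kato conjecture, but they come with no equations of low degree,
and so Diophantine properties of the base field do not visibly produce points on them.

In this paper we show that this is not a defect of the construction:
equations of degree $p$ of the required size do not exist.

\section*{Introduction}

Let $p$ be a prime, let $k$ be a field of characteristic $0$, and let $\alpha\in\KM_n(k)/p$.
We say that a form $f$ over $k$ {\sl splits} $\alpha$ if $\alpha_E=0$ for every field extension $E/k$
over which $f$ has a non-trivial zero.

The problem we consider is whether every symbol of length $n$ is split by a form of degree $p$
in more than $p^{n-1}$ variables. This number occurs for two reasons.
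First, norm varieties have dimension $p^{n-1}-1$, so such a form must exist
if they can be chosen to be hypersurfaces of degree $p$.
Second, such a form has a zero over any $C_{n-1}$ field.
Serre asked whether a $C_i$ field has cohomological dimension at most $i$ \cite[II.4.5]{Se};
see \cite{GK} for a recent statement of this question. A positive solution of the problem would answer it
in characteristic $0$. This is how the cases $p=2$ \cite{OVV}, $i=2$ \cite{MS},
and $p=3$, $i\le4$ \cite{KrM} are obtained.

\subsection*{Overview of the results.}

We solve the problem in the negative for every odd prime.
Let $\alpha_n=\{t_1,\dots,t_n\}$ be the generic symbol over $\CC(t_1,\dots,t_n)$, and let
$N_p(n)$ be the largest number of variables of a form of degree $p$ over this field that splits $\alpha_n$.
The field is $C_n$, so $N_p(n)\le p^n$. Pfister forms show that $N_2(n)=2^n$.

\begin{Th-intro}[Theorem~\ref{th:main}]
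Let $p$ be an odd prime. Then
$$\lim_{n\to\infty} N_p(n)/p^n=0.$$
Moreover, there is a constant $c<3$ such that $N_3(n)\le c^n$ for all large $n$.
\end{Th-intro}

No assumption is made on the shape of the form or on its singularities.
This matters, since the reduced norm and the norm of an Albert algebra are highly singular.

\begin{Cr-intro}[Corollaries~\ref{cr:serre} and~\ref{cr:norm}]
Let $p$ be an odd prime and let $n$ be sufficiently large.
\begin{enumerate}
\item Every form of degree $p$ over $\CC(t_1,\dots,t_n)$ in more than $p^{n-1}$ variables
has a non-trivial zero over a field extension in which $\alpha_n$ does not vanish.
\item No hypersurface of degree $p$, of any dimension, is stably birational to a norm variety of $\alpha_n$.
\end{enumerate}
\end{Cr-intro}

We do not decide Serre's question itself. The theorem excludes one form of degree $p$ as a way of answering it.
It says nothing about forms of higher degree, or about arguments that use the $C_i$ property several times.

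\subsection*{From forms to subsets of $\FF_p^n$}

We degenerate a form splitting $\alpha_n$ to a complex form that is invariant under $\mu_p^n$
and whose variables have pairwise distinct weights. These weights form a subset $S\subset\FF_p^n$.
The splitting property survives the degeneration, and it is inherited by the intersection of $S$
with any affine subspace. If $S$ has positive density and $n$ is large, then $S$ contains an affine
subspace of dimension $4$. An asymptotic question is thus reduced to a rigid one,
about forms in which all weights occur.

For these forms, Milnor operations force the singular locus to have small codimension at certain specified points.
The Hessian at those points turns out to have the largest rank compatible with this codimension.
The resulting equality yields a composition formula for quadratic forms of dimension $2(1+p+p^2)$,
which is impossible.

\subsection*{Relation to other work.}

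The earlier results on $N_p(n)$ that we know of in the literature are lower bounds.
Reduced norms give $N_p(2)=p^2$ and $N_p(3)\ge2p^2$, and Albert algebras give $N_3(3)=27$ and $N_3(4)\ge54$;
see \cite{Ro} for the corresponding norm varieties and \cite{SJ} for the general construction.
The closest work is that of Krashen and Matzri \cite{KrM}. They construct splitting forms whose number of variables
grows like $2^n$, and deduce a bound for the $p$-cohomological dimension of a $C_i$ field that is linear in $i$.
Schreieder's Fermat--Pfister forms \cite{Sch} have the same rate of growth.

Several of our tools are borrowed. The value function of an anisotropic form of prime degree goes back to
Springer \cite{Sp} and Kato--Kuzumaki \cite{KK}. The use of Milnor operations in Proposition~\ref{prop:mu}
is Voevodsky's \cite{V2}; see Guillot \cite{Gu} for its application to classifying spaces.
Section~\ref{sec:comp} imitates the Peirce decomposition of a Jordan algebra, although no algebra is present.
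Lemma~\ref{lm:caps} is a known consequence of the cap set theorem, see \cite{FP}.

\subsection*{Structure of the paper.}

Section~\ref{sec:prelim} states the results that we use.
Section~\ref{sec:graded} constructs the degeneration.
Section~\ref{sec:sing} bounds the codimension of the singular locus, and Section~\ref{sec:comp} derives the composition formula.
The main results are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $p$ is an odd prime, all fields contain $\CC$, and $\zeta\in\CC$ is a primitive $p$-th root of unity.
Zeros of forms are always non-trivial. Singular cohomology has coefficients in $\FF_p$.

\subsection{Symbols and splitting varieties}

We use the following standard facts \cite[Ch.~7]{GS}.
Restriction on $\KM_n/p$ is injective for extensions of degree prime to $p$ and for purely transcendental extensions.
If $\alpha\in\KM_n(k)/p$ vanishes in the function field of a smooth connected $k$-variety,
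then it vanishes in the residue field of each of its points.

A smooth projective geometrically integral variety $Y$ is a {\sl $p$-generic splitting variety} of a symbol $\alpha$
if, for every $E/k$, one has $\alpha_E=0$ exactly when $Y_E$ has a closed point of degree prime to $p$.
For a non-zero symbol of length $n\ge2$, the least dimension of such a variety is $p^{n-1}-1$ \cite[Sec.~4]{KM}.
Those of this dimension are called {\sl norm varieties}.

The zeros of multiplicity $p$ of a form of degree $p$ are the non-zero vectors of a linear subspace
defined over the base field, its vertex. We call the form {\sl non-degenerate} if the vertex is zero.

\begin{Lm}\label{lm:cone}
Let $f$ be an irreducible non-degenerate form of degree $p$ over $k$, and let $X$ be its projective hypersurface.
If $\alpha_{k(X)}=0$, then $f$ splits $\alpha$.
\end{Lm}
\begin{proof}
Let $x\in X(E)$ have multiplicity $e$, so that $0<e<p$.
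Since $f$ is square-free over $E$ and the characteristic is $0$, a general $E$-line through $x$
meets $X_E$ transversally in $p-e$ further geometric points.
Hence the smooth locus of $X_E$ has a closed point of degree less than $p$.
The class $\alpha$ vanishes at this point, and therefore over $E$.
\end{proof}

\subsection{Hahn series}\label{sec:hahn}

Let $\Lambda=\ZZ_{(p)}^n$, ordered lexicographically. The field of Hahn series $E((s^\Lambda))$ has
a valuation $v$ with value group $\Lambda$ and residue field $E$. It is maximally complete.
In particular it is henselian, and finite-dimensional vector spaces over it are linearly compact:
every chain of cosets of submodules over the valuation ring has non-empty intersection.
The leading coefficient $\lc\colon E((s^\Lambda))^\times\to E^\times$ respects the Steinberg relation,
so $\KM_n(E)/p$ injects into $\KM_n(E((s^\Lambda)))/p$.

We put $K=\CC((t^\Lambda))\supset\CC(t_1,\dots,t_n)$. The degree of a finite extension of $K$ equals its ramification index,
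and is therefore a power of $p$. Every unit of $K$ is a $p$-th power.
The valuation induces a map $\KM_n(K)/p\to\bigwedge^n(\Lambda/p\Lambda)$, which shows that $\alpha_n$ does not vanish over $K$.

\subsection{Milnor operations}\label{sec:milnor}

For a smooth complex variety $Y$, let $\HH^{i,j}(Y)$ denote motivic cohomology with coefficients in $\ZZ/p$.
It vanishes for $i>2j$. The root $\zeta$ defines a class $\tau\in\HH^{0,1}$.
By the Beilinson--Lichtenbaum theorem \cite{V2} there is an exact sequence
$$\HH^{n,n-1}(Y)\xrightarrow{\ \tau\ }\HH^{n,n}(Y)\longrightarrow\bigoplus_{y}\KM_n(\CC(y))/p,$$
where $y$ runs over the generic points of $Y$.

The Milnor operation $Q_i$ has bidegree $(2p^i-1,\,p^i-1)$ and, since $p$ is odd, is a graded derivation \cite{V1}.
Over $\CC$ one has $Q_i\tau=0$.
If $\hat\xi\in\HH^{1,1}(Y)$ is the class of a $\mu_p$-torsor and $\hat\eta\in\HH^{2,1}(Y)$ is its Bockstein,
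then $Q_i\hat\xi=\hat\eta^{p^i}$ and $Q_i\hat\eta=0$.

\subsection{Cohomology of hypersurfaces}

\begin{Lm}\label{lm:depth}
Let $X$ be a hypersurface in a smooth connected complex variety, and let a finite group $\Gamma$ act on $X$.
Let $Z\subset X$ be a closed $\Gamma$-stable subvariety of codimension at least $e$ in $X$.
Then $\HH^j_\Gamma(X)\to\HH^j_\Gamma(X\setminus Z)$ is injective for $j<e$.
\end{Lm}
\begin{proof}
Since $X$ is a local complete intersection, the complex $\FF_p[\dim X]$ is perverse \cite[Sec.~5.1]{Di}.
Hence, for the inclusion $\iota$ of $Z$, the complex $\iota^!\FF_p[\dim X]$ has no cohomology sheaves in degrees below $-\dim Z$.
Thus $\HH^j_Z(X)=0$ for $j<e$. The same vanishing for equivariant cohomology with supports follows from
the spectral sequence with terms $\HH^i(\Gamma,\HH^j_Z(X))$.
\end{proof}

\subsection{Affine subspaces in dense sets}

\begin{Th}[Furstenberg--Katznelson, \cite{FK}]\label{th:FK}
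Let $m\ge1$ and $\delta>0$. If $n$ is sufficiently large, then every subset of $\FF_p^n$ with at least $\delta p^n$ elements
contains an affine subspace of dimension $m$.
\end{Th}

\begin{Lm}\label{lm:caps}
There is $c<3$ such that, for large $n$, a subset of $\FF_3^n$ containing no affine subspace of dimension $4$
has at most $c^n$ elements.
\end{Lm}
\begin{proof}
By Ellenberg--Gijswijt \cite{EG}, a subset of $\FF_3^r$ containing no line has density at most $3\cdot0.92^r$.
Let $S\subset\FF_3^n$ have density $\delta>0$, and let $r$ be minimal with $3\cdot0.92^r\le\delta/2$.
Then $3^r\le3(6/\delta)^{14}$.

Suppose that $r\le n$. With probability at least $\delta/2$, a random affine subspace of dimension $r$ meets $S$
in a set of density greater than $\delta/2$, and so contains a line of $S$.
Such a subspace has at most $9^r$ lines. Therefore $S$ contains a proportion at least
$\delta/(2\cdot9^r)\ge(\delta/18)^{29}$ of all lines.
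For a suitable direction, the lines of $S$ with this direction form a subset of the quotient $\FF_3^{n-1}$
of density at least $(\delta/18)^{29}$.

There is an absolute constant $C$ such that this step can be carried out four times in succession
whenever $C(1+\log(1/\delta))\le n-3$. In that case $S$ contains an affine subspace of dimension $4$.
\end{proof}

\section{Degeneration to graded forms}\label{sec:graded}

In this section we replace an arbitrary form splitting $\alpha_n$ by a complex form in the same number of variables
with an action of $\mu_p^n$. The advantage of the latter is that it can be restricted to affine subspaces of the space of weights.

\subsection{Graded splitting forms}

Let $A=\FF_p^n$ be the character group of $\Gamma=\mu_p^n$. When convenient we identify $A$ with $\{0,\dots,p-1\}^n\subset\ZZ^n$.
For a non-empty subset $S\subset A$, let $V_S$ be the complex vector space with basis $e_a$ and dual coordinates $z_a$, $a\in S$,
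where $\Gamma$ acts on $z_a$ by the character $a$.

A {\sl graded form} with support $S$ is a $\Gamma$-invariant form $\varphi$ of degree $p$ on $V_S$
such that $\varphi(e_a)\ne0$ for all $a\in S$.
It is non-degenerate, because its vertex is $\Gamma$-stable and hence spanned by some of the $e_a$.
For a field $E$ and $b=(b_1,\dots,b_n)\in(E^\times)^n$, put
$$\varphi_b(x)=\varphi\big((b^{a/p}x_a)_{a\in S}\big),\qquad b^{a/p}=\textstyle\prod_i (b_i^{1/p})^{a_i}.$$
This is a form over $E$. It is the twist of $\varphi$ by the $\Gamma$-torsor defined by $b$.

\begin{Def}
A graded form $\varphi$ is {\sl splitting} if $\{b_1,\dots,b_n\}=0$ in $\KM_n(E)/p$
for all $E$ and $b$ such that $\varphi_b$ has a zero over $E$.
\end{Def}

This notion is invariant under affine transformations of $A$. Indeed, a linear change of coordinates
multiplies the symbol by a non-zero scalar, and a translation of $S$ does not change the action of $\Gamma$ on $\PP(V_S)$.

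\begin{Lm}\label{lm:hered}
Let $\varphi$ be a splitting graded form with support $S$, and let $B\subset A$ be an affine subspace of dimension $m\ge1$ meeting $S$.
Then the restriction of $\varphi$ to $V_{S\cap B}$ is a splitting graded form for $B\cong\FF_p^m$.
\end{Lm}
\begin{proof}
We may assume that $B=\FF_p^m\times0$. Suppose that the twist of the restriction by $(b_1,\dots,b_m)$ has a zero over $E$.
Take indeterminates $b_{m+1},\dots,b_n$. Then $\varphi_b$ has a zero over $E(b_{m+1},\dots,b_n)$,
so $\{b_1,\dots,b_n\}=0$ there. Taking residues gives $\{b_1,\dots,b_m\}=0$ over $E$.
\end{proof}

\subsection{Forms of prime degree over Hahn series}

\begin{Lm}\label{lm:basis}
Let $f$ be a form of degree $p$ without zeros on a finite-dimensional $K$-vector space $V$.
Then there are a subset $S\subset\{0,\dots,p-1\}^n$ and a basis $(e_a)_{a\in S}$ of $V$ with $f(e_a)=t^a$.
\end{Lm}
\begin{proof}
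Put $w(x)=v(f(x))$. For linearly independent $x,y$, the polynomial $f(Zx+y)$ has degree $p$ and no root in $K$.
It is irreducible, since finite extensions of $K$ have $p$-power degree, so all its roots have the same valuation.
Consequently all its coefficients have valuation at least $\min(w(x),w(y))$.
This last statement is also true for proportional $x,y$. It has two consequences:
\begin{enumerate}
\item $w(x+y)\ge\min(w(x),w(y))$, and hence equality holds if $w(x)\neq w(y)$;
\item if $x,y\neq0$ and $w(x)=w(y)$, then $w(cx+y)>w(y)$ for some $c\in\CC$.
\end{enumerate}
For (2), take for $c$ a root of the reduction of the monic polynomial $f(Zx+y)/f(x)$.

Let $S$ be the image of $w(V\setminus0)$ in $\Lambda/p\Lambda$. After scaling, we find vectors $e_a$, $a\in S$, with $f(e_a)=t^a$.
They are linearly independent by (1). Let $U$ be their span, and suppose that $x\notin U$.
The non-empty sets $\{u\in U: w(x-u)\ge\gamma\}$ form a chain of cosets of submodules of $U$.
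By linear compactness, some $u\in U$ maximizes $w(x-u)$.
But $w(x-u)=w(\lambda e_a)$ for some $a\in S$ and $\lambda\in K^\times$, so (2) contradicts the maximality.
\end{proof}

\begin{Lm}\label{lm:reduction}
Let $\beta\in\KM_n(E)/p$. Let $g$ be a form of degree $p$ over the valuation ring of $L=E((s^\Lambda))$ that splits $\beta_L$.
If its reduction $\overline g$ is non-zero and has a zero over $E$ of multiplicity less than $p$, then $\beta=0$.
\end{Lm}
\begin{proof}
Let $x$ be such a zero, of multiplicity $e$. By Section~\ref{sec:hahn} it suffices to show that $\beta_L=0$,
and this is clear if $g(x)=0$. Otherwise, choose a vector $y$ over $E$ such that $\overline g(Zx+y)$ has degree exactly $p-e$.
The polynomial $g(Zx+y)$ has degree $p$, and exactly $p-e$ of its roots are integral.
Since $L$ is henselian and $0<p-e<p$, this polynomial is reducible.
So $g$ has a zero over an extension of $L$ of degree less than $p$, and $\beta_L=0$.
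\end{proof}

\subsection{Construction of the degeneration}

\begin{Prop}\label{prop:degen}
If a form of degree $p$ in $N$ variables over $K$ splits $\alpha_n$,
then there is a splitting graded form whose support $S\subset\FF_p^n$ has $N$ elements.
\end{Prop}
\begin{proof}
The given form $f$ has no zero over $K$, as $\alpha_n\neq0$.
In the basis of Lemma~\ref{lm:basis}, write $f=\sum_\nu c_\nu x^\nu$ with $\nu=(\nu_a)_{a\in S}$. Put
$$\gamma=\min_{c_\nu\ne0}\Big(p\,v(c_\nu)-\sum_a\nu_a a\Big)\in\Lambda,$$
and let $M$ be the set of those $\nu$ for which the minimum is attained.
Each monomial $x_a^p$ contributes the value $0$, so $\gamma\le0$.

Let $E$ be a field and let $b\colon\Lambda\to E^\times$ be a homomorphism, with values $b_1,\dots,b_n$ on the standard basis.
Consider the field embedding
$$\sigma_b\colon K\to E((s^\Lambda)),\qquad \sum_\lambda r_\lambda t^\lambda\longmapsto\sum_\lambda r_\lambda\, b(\lambda)\,s^{p\lambda}.$$
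It sends $\alpha_n$ to $\{b_1s_1^p,\dots,b_ns_n^p\}=\{b_1,\dots,b_n\}$. Hence this symbol is split by the form
$$g_b(x)=s^{-\gamma}\,\sigma_b(f)\big((s^{-a}x_a)_{a\in S}\big).$$
The coefficients of $g_b$ are integral, and its reduction is
$$\overline g_b=\sum_{\nu\in M}\lc(c_\nu)\,b(v(c_\nu))\,x^\nu\ne0.$$

We claim that $\gamma=0$. Otherwise no monomial $x_a^p$ occurs in $\overline g_b$.
Choose $a$ such that the variable $x_a$ occurs. Then the $a$-th coordinate vector is a zero of $\overline g_b$
of multiplicity less than $p$, so $\{b_1,\dots,b_n\}=0$ by Lemma~\ref{lm:reduction}.
This is false for $E=K$ and $b(\lambda)=t^\lambda$.

Thus for $\nu\in M$ we have $\sum_a\nu_aa=p\,v(c_\nu)\in p\Lambda\cap\ZZ^n=p\ZZ^n$, and $M$ contains the exponents of all $x_a^p$.
So $\varphi=\sum_{\nu\in M}\lc(c_\nu)z^\nu$ is a graded form with support $S$, and $\overline g_b=\varphi_{(b_1,\dots,b_n)}$.

Finally, let $b_1,\dots,b_n\in E^\times$ be such that the corresponding twist of $\varphi$ has a zero over $E$.
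To prove that $\{b_1,\dots,b_n\}=0$, we may replace $E$ by a maximal algebraic extension of degree prime to $p$.
Then $E^\times$ is divisible by every prime other than $p$, so the $b_i$ come from a homomorphism $\Lambda\to E^\times$.
The zero has multiplicity less than $p$ because $\varphi$ is non-degenerate, and Lemma~\ref{lm:reduction} applies.
\end{proof}

\section{Singularities of full splitting forms}\label{sec:sing}

We call a graded form {\sl full} if its support is the whole of $A$.
In this section we show that a full splitting form is singular in small codimension
along an explicit arrangement of linear subspaces.

Let $\varphi$ be a full splitting form on $V=V_A$, where $n\ge1$.
Let $X\subset\PP(V)$ be its hypersurface and $X^{\sm}$ the smooth locus. Put
$$d=\frac{p^{n-1}-1}{p-1},$$
and let $\Sigma$ be the union of those irreducible components of the singular locus of $X$
that have codimension at most $2d+2$ in $\PP(V)$.

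\begin{Lm}\label{lm:factors}
The form $\varphi$ is either irreducible or a product of $p$ pairwise non-proportional linear forms
which $\Gamma$ permutes transitively up to scalars. In particular, $X$ is reduced.
\end{Lm}
\begin{proof}
The product of the distinct irreducible factors in one $\Gamma$-orbit is a semi-invariant divisor of $\varphi$, of some degree $e\le p$.
It contains $z_a^e$ for every $a\in A$. So the weight $ea$ does not depend on $a$, and $e=p$.
\end{proof}

\subsection{An obstruction in equivariant cohomology}

The ring $\HH^*(B\Gamma)$ is the tensor product of an exterior algebra on classes $\xi_1,\dots,\xi_n$ of degree $1$
and a polynomial algebra on their Bocksteins $\eta_1,\dots,\eta_n$. Define
$$\mu=\det\begin{pmatrix}\xi_1&\cdots&\xi_n\\ \eta_1&\cdots&\eta_n\\ \vdots&&\vdots\\ \eta_1^{p^{n-2}}&\cdots&\eta_n^{p^{n-2}}\end{pmatrix}\in\HH^{2d+1}(B\Gamma).$$
For $n=1$ this means $\mu=\xi_1$.

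\begin{Prop}\label{prop:mu}
The class $\mu$ vanishes in $\HH^{2d+1}_\Gamma(X\setminus\Sigma)$.
\end{Prop}
\begin{proof}
The singular locus of $X\setminus\Sigma$ has codimension at least $2d+2$ in $X$.
By Lemma~\ref{lm:depth} it suffices to prove the vanishing on $X^{\sm}$.

Choose an open subset $U$ of a representation of $\Gamma$ on which the action is free
and whose complement has codimension greater than $d+1$.
The smooth variety $Y=(X^{\sm}\times U)/\Gamma$ computes $\HH^{2d+1}_\Gamma(X^{\sm})$.
The $\Gamma$-torsor over $Y$ defines classes $\hat\xi_j\in\HH^{1,1}(Y)$, whose realizations in singular cohomology are the $\xi_j$.
At each generic point of $Y$, the twist of $X$ by this torsor has a tautological rational point.
As $\varphi$ is splitting, the product $\hat\xi_1\cdots\hat\xi_n$ vanishes at these points.
By Section~\ref{sec:milnor} it equals $\tau\delta$ for some $\delta\in\HH^{n,n-1}(Y)$. Hence
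$$Q_{n-2}\cdots Q_0(\hat\xi_1\cdots\hat\xi_n)=\tau\cdot Q_{n-2}\cdots Q_0(\delta)=0,$$
because $Q_{n-2}\cdots Q_0(\delta)$ lies in $\HH^{2d+1,d}(Y)=0$. For $n=1$ no operation is applied.
By the derivation property, the realization of the left-hand side is $\pm\mu$.
\end{proof}

\begin{Cr}\label{cr:component}
Let $\ell\subset A$ be a line through $0$.
Then no connected component of $(X\setminus\Sigma)\cap\PP(V_\ell)$ is $\Gamma$-stable.
\end{Cr}
\begin{proof}
We may assume that $\ell$ is spanned by the first basic character. Its kernel $\Gamma_0$ acts trivially on $V_\ell$.
Choose $g\in\Gamma$ on which this character takes the value $\zeta$.
A $\Gamma$-stable component contains a path from a point $x$ to $gx$.
The $p$ translates of this path form a $\Gamma$-equivariant map $S^1\to X\setminus\Sigma$,
where $\Gamma$ rotates the circle through the first character. So $\mu$ vanishes in $\HH^*_\Gamma(S^1)$.

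By the Gysin sequence, the kernel of $\HH^*(B\Gamma)\to\HH^*_\Gamma(S^1)$ is generated by $\eta_1$.
But modulo $\eta_1$ we have
$\mu\equiv\xi_1\cdot\det\big(\eta_j^{p^i}\big)_{0\le i\le n-2,\ 2\le j\le n}\not\equiv0$.
\end{proof}

\subsection{Restriction to a line}

\begin{Lm}\label{lm:line}
Let $a\in A$ be non-zero and let $\ell=\FF_p a$.
\begin{enumerate}
\item There are coordinates $T_i$, $i\in\FF_p$, on $V_\ell$ such that $\varphi|_{V_\ell}=\prod_iT_i$,
and $\Gamma$ acts on them through the group of all translations of the index $i$.
\item The monomial $z_0^{p-2}z_az_{-a}$ occurs in $\varphi$.
\end{enumerate}
\end{Lm}
\begin{proof}
By Lemma~\ref{lm:hered} we may assume that $n=1$. If $\varphi$ were irreducible, then $X\setminus\Sigma$
would be non-empty and connected, contrary to Corollary~\ref{cr:component}.
By Lemma~\ref{lm:factors}, after absorbing a scalar, we can write
$$\varphi=\prod_{i\in\FF_p}T_i,\qquad T_i=\sum_{j\in\FF_p}\lambda_j\zeta^{ij}z_{ja}.$$
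All $\lambda_j$ are non-zero since $\varphi(e_{ja})\ne0$, so the $T_i$ are linearly independent.
The coefficient in (2) is
$\lambda_0^{p-2}\lambda_1\lambda_{-1}\sum_{i\ne i'}\zeta^{i-i'}=-p\,\lambda_0^{p-2}\lambda_1\lambda_{-1}$.
\end{proof}

Fix such a line $\ell$. For $i\ne j$ let $\Pi_{ij}\subset V_\ell$ be the subspace $T_i=T_j=0$,
and let $\Pi_{ij}^\circ$ be its open subset where the other coordinates do not vanish.

\begin{Prop}\label{prop:flats}
For all $i\neq j$ one has $\PP(\Pi_{ij})\subset\Sigma$.
In particular, the Hessian of $\varphi$ has rank at most $2d+2$ at every point of $\Pi_{ij}^\circ$.
\end{Prop}
\begin{proof}
Let $H_i\subset\PP(V_\ell)$ be the hyperplane $T_i=0$. Suppose that a point of $\PP(\Pi_{ij})$ is not in $\Sigma$.
Then $H_i\setminus\Sigma$ and $H_j\setminus\Sigma$ are connected and meet each other.
The component of $(X\setminus\Sigma)\cap\PP(V_\ell)$ containing them is preserved by an element of $\Gamma$ that maps $H_i$ to $H_j$.
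This element generates the image of $\Gamma$ in $\mathrm{GL}(V_\ell)$, which contradicts Corollary~\ref{cr:component}.

The second claim holds because the kernel of the Hessian contains the Zariski tangent space of the cone over $\Sigma$.
\end{proof}

\section{Full splitting forms and composition of quadratic forms}\label{sec:comp}

In this section we show that the bound of Proposition~\ref{prop:flats} is attained,
and extract a composition formula from the equality.
We keep the notation of Section~\ref{sec:sing} and assume that $n\ge2$.

\subsection{The Hessian along a line}

For a non-zero coset $u\in A/\ell$, let $W_u$ be the $p$-dimensional span of the $e_a$ with $a\in u$.
Put $W=\bigoplus_{u\ne0}W_u$, so that $V=V_\ell\oplus W$. We expand $\varphi$ in the variable $y\in W$.
Invariance under the subgroup of $\Gamma$ annihilating $\ell$ shows that there is no linear term, and that
$$\varphi(T,y)=\prod_iT_i+\varphi_2(T,y)+(\text{terms of order at least 3 in }y),\qquad
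\varphi_2(T,y)=\sum_{\{u,-u\}}B_u(T)(y_u,y_{-u}).$$
Here $B_u(T)$ is a bilinear form on $W_u\times W_{-u}$ whose coefficients are forms of degree $p-2$ in $T$.
Write $P_{ij}=\prod_{k\ne i,j}T_k$.

\begin{Prop}\label{prop:peirce}
There are a decomposition $W=\bigoplus_{\{i,j\}}W_{ij}$ with $\dim W_{ij}=2d$,
and non-degenerate quadratic forms $q_{ij}$ on $W_{ij}$, such that
$$\varphi_2(T,y)=\sum_{\{i,j\}}P_{ij}(T)\,q_{ij}(y_{ij}).$$
\end{Prop}
\begin{proof}
The form $B_u(e_0)$ is non-degenerate. Indeed, for reasons of weight it can pair $e_a$ only with $e_{-a}$,
and it does so by Lemma~\ref{lm:line}(2).

Fix a plane $R\subset A$ containing $\ell$. The restriction of $\varphi$ to $V_R$ is a full splitting form by Lemma~\ref{lm:hered},
and for this form the number $d$ equals $1$. At a point $T\in\Pi_{ij}^\circ$ its Hessian has rank
$2+2\sum\operatorname{rk}B_u(T)$, where the sum runs over the $(p-1)/2$ pairs $\{u,-u\}$ of non-zero elements of $R/\ell$.
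By Proposition~\ref{prop:flats},
\begin{equation}\label{eq:rank}
\sum_{\{u,-u\}\subset R/\ell}\operatorname{rk}B_u(T)\le1\qquad\text{for }T\in\Pi_{ij}^\circ.
\end{equation}
Since $\Pi_{ij}$ is irreducible, at most one of these $B_u$ is not identically zero on it.

On the other hand, a monomial of degree $p-2$ omits at least two variables,
so each $B_u$ is not identically zero on some $\Pi_{ij}$. The set of such pairs $\{i,j\}$ is $\Gamma$-stable.
There are $(p-1)/2$ orbits of pairs, distinguished by $\pm(i-j)$.
By counting, each $B_u$ is non-zero on exactly one orbit, and each orbit belongs in this way to exactly one $\{u,-u\}\subset R/\ell$.

Let the orbit of $B_u$ consist of the pairs $\{i,i+h\}$, $i\in\FF_p$.
Any two indices omitted by a monomial of $B_u$ differ by $\pm h$. If $p\ge5$, no three indices have this property.
If $p=3$, a monomial of degree $1$ omits exactly two indices. In both cases every monomial of $B_u$ is one of the $P_{i,i+h}$, so
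$$B_u(T)=\sum_{i\in\FF_p}P_{i,i+h}(T)\,M_i$$
with constant bilinear forms $M_i$. Restricting to $\Pi_{i,i+h}$ and using \eqref{eq:rank}, we see that $M_i$ has rank at most $1$.
A linear combination of these $p$ forms is non-degenerate of size $p$.
Hence $M_i=\rho_i\otimes\rho_i'$, where $(\rho_i)$ is a basis of $W_u^*$ and $(\rho_i')$ is a basis of $W_{-u}^*$.

Thus each plane $R$ contributes to each pair $\{i,j\}$ one hyperbolic plane, and all the coordinates involved form a basis of $W^*$.
There are exactly $d$ planes containing $\ell$.
\end{proof}

\subsection{The composition formula}

We recall Hurwitz's theorem \cite[Ch.~V, Sec.~5]{Lam}.
If $q_1,q_2,q_3$ are non-degenerate complex quadratic forms of the same dimension $r$,
and $q_1(x)q_2(y)=q_3(m(x,y))$ for a bilinear map $m$, then $r\in\{1,2,4,8\}$.

\begin{Prop}\label{prop:full}
There is no full splitting form for $n=4$.
\end{Prop}
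\begin{proof}
Let $\varphi$ be such a form. We construct a composition formula in dimension $2d=2(1+p+p^2)>8$.

{\bf Step 1.} Let $T\in\Pi_{ij}^\circ$, and let $\omega$ denote the group of $2d+2$ variables $(T_i,T_j,y_{ij})$.
By Proposition~\ref{prop:peirce}, the Hessian of $\varphi$ with respect to $\omega$ is non-degenerate at $(T,0)$.
So the equations $\partial\varphi/\partial\omega=0$ define a smooth germ of codimension $2d+2$ at this point,
on which the remaining variables are coordinates.
This germ contains the germ of the cone over $\Sigma$, which passes through $(T,0)$ by Proposition~\ref{prop:flats}
and has codimension at most $2d+2$. Therefore the two germs coincide, and $\varphi$ vanishes on them.
In other words, the critical value of $\varphi$ with respect to $\omega$ is identically zero
as a function of the remaining variables near $(T,0)$.

{\bf Step 2.} Choose three indices and call them $1,2,3$. Write $y_1,y_2,y_3$ for $y_{23},y_{13},y_{12}$,
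and $q_1,q_2,q_3$ for the corresponding quadratic forms.
Set all other $T_k$ equal to $1$ and all other $y_{ij}$ equal to $0$.
Then $\varphi$ becomes a polynomial $G$ in $z=(T_1,T_2,T_3,y_1,y_2,y_3)$, whose homogeneous part of lowest degree is
$$C=T_1T_2T_3+T_1q_1(y_1)+T_2q_2(y_2)+T_3q_3(y_3)+c(y_1,y_2,y_3)$$
for some cubic form $c$. The expression $G_\varepsilon(z)=\varepsilon^{-3}G(\varepsilon z)$ is a polynomial in $\varepsilon$ and $z$, and $G_0=C$.

Put $T_3=1$ and $\omega=(T_1,T_2,y_3)$. For $y_1=y_2=0$ and every $\varepsilon$, the function $G_\varepsilon$ of $\omega$
has a critical point at $0$ with non-degenerate quadratic part $T_1T_2+q_3(y_3)$.
By the implicit function theorem, the critical value of $G_\varepsilon$ with respect to $\omega$
is a holomorphic function $\Psi(\varepsilon,y_1,y_2)$ near the origin.
Step~1, applied at the point of $\Pi_{12}^\circ$ with $T_3=\varepsilon$, shows that all Taylor coefficients of $\Psi$ in $(y_1,y_2)$
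vanish for small $\varepsilon\ne0$. By continuity, $\Psi(0,y_1,y_2)=0$.

{\bf Step 3.} Let $\langle\,,\rangle$ be the symmetric bilinear form with $\langle y_3,y_3\rangle=q_3(y_3)$. Write
$$c=c_0(y_1,y_2)+2\langle y_3,m(y_1,y_2)\rangle+(\text{terms of order at least 2 in }y_3),$$
where $c_0$ is a cubic form and $m$ is a homogeneous quadratic map.
The critical point of $C$ is given by $T_1=-q_2(y_2)$, $T_2=-q_1(y_1)$ and $y_3=-m(y_1,y_2)+O(3)$,
where $O(r)$ denotes terms of order at least $r$ in $(y_1,y_2)$. Hence
$$0=\Psi(0,y_1,y_2)=c_0(y_1,y_2)-q_1(y_1)q_2(y_2)-q_3(m(y_1,y_2))+O(5).$$
The terms of degree $3$ give $c_0=0$, that is, $c$ vanishes for $y_3=0$.
The three indices play symmetric roles, so $c$ also vanishes for $y_1=0$ and for $y_2=0$.
Thus $c$ is trilinear, and $m$ is bilinear. The terms of degree $4$ give
$$q_1(y_1)\,q_2(y_2)=-q_3(m(y_1,y_2)),$$
which contradicts Hurwitz's theorem.
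\end{proof}

\begin{Rk}
For $n=2$ one has $2d=2$, and for $p=n=3$ one has $2d=8$.
So the argument is consistent with the existence of the reduced norm and of the norm of an Albert algebra.
\end{Rk}

\section{Splitting forms and norm varieties of generic symbols}\label{sec:main}

In this section we combine the degeneration of Section~\ref{sec:graded} with the obstruction of Section~\ref{sec:comp}.

\begin{Th}\label{th:main}
Let $p$ be an odd prime. Then $N_p(n)$ does not exceed the largest cardinality of a subset of $\FF_p^n$
containing no affine subspace of dimension $4$. Consequently:
\begin{enumerate}
\item $N_p(n)/p^n\to0$ as $n\to\infty$;
\item there is $c<3$ such that $N_3(n)\le c^n$ for all large $n$.
\end{enumerate}
\end{Th}
\begin{proof}
A form of degree $p$ in $N$ variables that splits $\alpha_n$ over $\CC(t_1,\dots,t_n)$ also splits it over $K$.
Proposition~\ref{prop:degen} gives a splitting graded form whose support $S$ has $N$ elements.
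If $S$ contained an affine subspace of dimension $4$, then Lemma~\ref{lm:hered} would give a full splitting form for $\FF_p^4$,
contrary to Proposition~\ref{prop:full}.
Now (1) follows from Theorem~\ref{th:FK}, and (2) from Lemma~\ref{lm:caps}.
\end{proof}

Choose $n(p)\ge2$ such that $N_p(n)\le p^{n-1}$ for all $n\ge n(p)$. By the definition of $N_p(n)$ we obtain the following.

\begin{Cr}\label{cr:serre}
Let $n\ge n(p)$, and let $f$ be a form of degree $p$ over $\CC(t_1,\dots,t_n)$ in more than $p^{n-1}$ variables.
Then $f$ has a zero over a field extension $E$ such that $(\alpha_n)_E\ne0$.
\end{Cr}

\begin{Cr}\label{cr:norm}
Let $n\ge n(p)$. No integral projective hypersurface of degree $p$ over $k=\CC(t_1,\dots,t_n)$
is stably birational to a $p$-generic splitting variety of $\alpha_n$.
In particular, none is stably birational to a norm variety of $\alpha_n$.
\end{Cr}
\begin{proof}
Let $X$ be such a hypersurface. Dividing by the vertex does not change its stable birational class,
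so we may assume that $X$ is defined by a non-degenerate form $f$.
By the Lang--Nishimura lemma, a smooth projective model of $X$ is again a $p$-generic splitting variety of $\alpha_n$.
Hence $\alpha_n$ vanishes over $k(X)$, and $\dim X\ge p^{n-1}-1$.
Thus $f$ has at least $p^{n-1}+1$ variables, and it splits $\alpha_n$ by Lemma~\ref{lm:cone}.
This contradicts the choice of $n(p)$.
\end{proof}

\begin{Rk}
The proof of Theorem~\ref{th:main} uses only that the form splits $\alpha_n$ over $K$.
The same bounds therefore hold over every subfield of $K$ containing $t_1,\dots,t_n$,
for example over $\mathbb{Q}(\zeta)(t_1,\dots,t_n)$.
\end{Rk}

\end{document}
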